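# Escaping sets of a reflected walk: a short proof by the method of types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaerisch and Kesseböhmer recently determined the Hausdorff dimensions of the escaping sets of a reflected walk driven by an expanding interval map. We give an elementary, self-contained proof of their theorem. Sorting the words of one fixed length by displacement produces a convex polygon. Every lower bound comes from one or two points of this polygon and a product measure, and every upper bound is a Chernoff estimate. We also derive their classification of the phase transitions from a single identity.

## 1. Introduction

### Setting

We work in the setting of [JK]. Let $F_0$ be a uniformly expanding map with bounded distortion and finitely many full $C^2$ branches $J_i\to(0,1)$, $i\in I$. Its repeller is coded, up to a countable set, by a map $\pi$ on the full shift $(\Sigma,\sigma)$, $\Sigma=I^{\mathbb N}$. The potential $\varphi=-\log|F_0'|$ is Hölder and negative on $\Sigma$.

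Fix steps $\psi:I\to\mathbb Z$ with $a_-=\min\psi<0<a_+=\max\psi$. The reflected extension is $(x,k)\mapsto(F_0x,\max\{0,k+\psi(x_0)\})$, where $x_0$ is the branch containing $x$. For a word or sequence $\omega$ put $S_n=\psi(\omega_0)+\dots+\psi(\omega_{n-1})$. By induction, the height at time $n$ of the walk started at $0$ is

$$h_n=S_n-\min_{0\le k\le n}S_k. \tag{1}$$

For $0\le\alpha\le a_+$, the *escaping* and *uniformly escaping* sets are

$$E(\alpha)=\{\liminf_n|h_n-\alpha n|<\infty\},\qquad E_u(\alpha)=\{\sup_n|h_n-\alpha n|<\infty\}.$$

The walk started at $j$ has height $\max\{j+S_n,h_n\}\in[h_n,h_n+j]$, so these sets are the same in every fibre. We therefore regard them as subsets of $\Sigma$ and write $\dim X=\dim_H\pi(X)$.

Let $g:\Sigma\to\mathbb R$ be continuous and let $w$ be a word. Write $g(w)$ and $\underline g(w)$ for the supremum and infimum of $\sum_{k<|w|}g\circ\sigma^k$ on the cylinder $[w]$. For a set $W$ of words put

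$$\operatorname{gr}_g(W)=\limsup_n\frac1n\log\sum_{w\in W,\,|w|=n}e^{g(w)},\qquad 
\operatorname{crit}(W)=\inf\Big\{s\ge0:\sum_{w\in W}e^{s\varphi(w)}<\infty\Big\}.$$

Given $\alpha$ and $K>0$, define three sets of words, where $n=|w|$:

$$V_K=\{|h_n-\alpha n|\le K\},\qquad U_K=\{\max_{k\le n}|h_k-\alpha k|\le K\},\qquad Y_K=\{|S_n-\alpha n|\le K\}.$$

The Poincaré exponents and escape pressures of [JK] are

$$\delta(\alpha)=\sup_K\operatorname{crit}(V_K),\qquad \delta_u(\alpha)=\sup_K\operatorname{crit}(U_K),$$

$$\mathcal P^{\mathbb N}_\alpha(g)=\sup_K\operatorname{gr}_g(V_K),\qquad \mathcal P^{\mathbb Z}_\alpha(g)=\sup_K\operatorname{gr}_g(Y_K).$$

They will be expressed through the ordinary pressure of $g+q\psi$,

$$P(q)=\lim_n\frac1n\log Z_n(q),\qquad Z_n(q)=\sum_{|w|=n}e^{g(w)+qS_n(w)},$$

by means of the three quantities

$$c=\inf_{r\le0}P(r),\qquad L(\alpha)=\inf_{q\in\mathbb R}\big(P(q)-q\alpha\big),\qquad \Lambda(\alpha)=\inf_{q\in\mathbb R}\big(\max\{c,P(q)\}-q\alpha\big). \tag{2}$$

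For $g=s\varphi$ we write $p(s,q)$, $L(s,\alpha)$ and $\Lambda(s,\alpha)$. Let $u(\alpha)$ be the zero of $L(\cdot,\alpha)$ and $\lambda(\alpha)$ the zero of $\Lambda(\cdot,\alpha)$. Both exist and are unique (Section 2).

### The main theorem

**Theorem A** ([JK, Theorems 3.3, 3.4 and 6.2]). *Let $0\le\alpha\le a_+$.*

1. *$\dim E(\alpha)=\delta(\alpha)=\lambda(\alpha)$.*
2. *If $\alpha>0$, then $\dim E_u(\alpha)=\dim\big(E(\alpha)\setminus E(0)\big)=\delta_u(\alpha)=u(\alpha)$. At zero, $\dim E_u(0)=\delta_u(0)=\delta(0)$.*
3. *If $0<\alpha<a_+$, then $\dim\big(E(\alpha)\cap E(0)\big)=\min\{\delta(\alpha),\delta(0)\}$. This equals $\delta(\alpha)$ if $\delta_u(\alpha)\le\delta(0)$. If $\delta_u(\alpha)>\delta(0)$, then $\delta(\alpha)=\delta_u(\alpha)$.*
4. *$\mathcal P^{\mathbb N}_\alpha(g)=\Lambda(\alpha)$ and $\mathcal P^{\mathbb Z}_\alpha(g)=L(\alpha)$ for every continuous $g$.*

The second main result of [JK] describes the regularity of $\delta$ and the set where $\delta>\delta_u$. It is stated and proved in Section 6 as Theorem B.

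### Previous work and what is new

Gröger, Jaerisch and Kesseböhmer treated the unreflected walk in [GJK1], and the reflected walk at $\alpha=0$ in [GJK2]. Theorem A, for Hölder $g$ and steps generating $\mathbb Z$, is due to Jaerisch and Kesseböhmer [JK]. Theirs is the only proof I know of, and it builds on both earlier papers.

What is new here is the proof. It compares with theirs as follows.

| In [JK] | Here |
|---|---|
| Pressure and dimension formulas for the unreflected walk, from [GJK1], which uses Gibbs measures and recurrence of cocycles | Not assumed; replaced by the pigeonhole estimate (5) |
| Formula and exhaustion principle for the Gurevich pressure, from [GJK2] | Not assumed; $\alpha=0$ uses one point of the polygon |
| Moran trees with correction words, then waiting, excursion and recovery families | One product measure (Lemma 3) |
| Phase lengths tuned to land near $\alpha n$ and then near $0$ | The path overshoots the line $\alpha n$, so it has to cross it |
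| A two-sided excursion decomposition for $\mathcal P^{\mathbb N}_\alpha$, separate from the dimension bound | A Chernoff bound; the reverse inequality is Borel–Cantelli for the same product measure |

The proof of Theorem A uses no ergodic theory and no differentiability of pressure. It also gives slightly more. Part 4 holds for all continuous potentials, no arithmetic condition on the steps is needed, and part 3 holds for the smaller set $\bigcap_{0\le\beta\le\alpha}E(\beta)$.

The tools are classical: the solution (1) of Lindley's recursion [Li], the method of types [Cs], greedy rounding as in the chairman assignment problem [Ti], and the alternation of ever longer stretches familiar from irregular sets [BS]. The picture of an orbit that waits at the boundary and then climbs is taken from [JK].

## 2. Preliminaries

The function $w\mapsto g(w)$ is subadditive under concatenation, and $\underline g$ is superadditive. Hence $Z_n(q)$ is submultiplicative and $e^{nP(q)}\le Z_n(q)$. By uniform continuity,

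$$D_n:=\max_{|w|=n}\big(g(w)-\underline g(w)\big)=o(n).$$

We also have

$$\min g\le P(q)-\max\{qa_-,qa_+\}\le\max g+\log|I|, \tag{3}$$

where the lower bound comes from the constant words. Thus $\min g\le L\le P(0)$ on $[a_-,a_+]$, and $L\le\Lambda\le P(0)$ on $[0,a_+]$.

As functions of $s$, each of $p$, $L$ and $\Lambda$ has all its difference quotients in $[\min\varphi,\max\varphi]\subset(-\infty,0)$. So the zeros $u(\alpha)$ and $\lambda(\alpha)$ exist, are unique, and lie in $[0,\delta_0]$, where $\delta_0$ is the zero of $p(\cdot,0)$. Also $u\le\lambda$.

**Lemma 1.** *We have $\Lambda(0)=c$. If $\Lambda(\alpha)>c$ or $\alpha=a_+$, then $\Lambda(\alpha)=L(\alpha)$.*

*Proof.* The first claim holds because $\inf P\le c$.

Suppose $\Lambda(\alpha)>c$. For $q\ge0$ we have $\max\{c,P(q)\}\ge\Lambda(\alpha)>c$, and for $q\le0$ we have $P(q)\ge c$ by definition. So $\max\{c,P\}=P$.

Finally, $P(q)-qa_+$ is non-increasing, and $P(q)\ge c$ for large $q$ by (3). Letting $q\to\infty$ gives $\Lambda(a_+)\le L(a_+)$. ∎

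In particular $\Lambda(\alpha)\le\max\{\Lambda(0),L(\alpha)\}$, and therefore

$$u(\alpha)\le\lambda(\alpha)\le\max\{\lambda(0),u(\alpha)\}. \tag{4}$$

Call $X\subset\Sigma$ **$g$-large** if some probability measure $\nu$, carried by a compact subset of $X$, satisfies $\nu[w]\le Ce^{g(w)}$ for a constant $C$ and all words $w$.

By bounded distortion, the basic interval $J_w$ has length comparable to $e^{\varphi(w)}$. This gives the two usual dimension bounds.

**Covering.** *The set of sequences with infinitely many prefixes in $W$ has dimension at most $\operatorname{crit}(W)$.* Indeed, for every $N$ its image is covered by the closed intervals $\overline{J_w}$ with $w\in W$ and $|w|\ge N$.

**Mass distribution.** *If $s>0$ and $X$ is $s\varphi$-large, then $\dim X\ge s$.* Indeed, the minimal words with $|J_w|\le r$ partition $\Sigma$, and their intervals are disjoint with lengths comparable to $r$. An interval of length $r$ meets boundedly many of their closures, so it has $\pi_*\nu$-measure $O(r^s)$.

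## 3. The upper bound

**Lemma 2.** *For every $K$ we have $\operatorname{gr}_g(Y_K)\le L(\alpha)$ and $\operatorname{gr}_g(V_K)\le\Lambda(\alpha)$.*

*Proof.* Let $q\in\mathbb R$ and $r\le0$. On $Y_K$ we have $1\le e^{q(S_n-\alpha n)+|q|K}$. Hence $\operatorname{gr}_g(Y_K)\le P(q)-q\alpha$.

Cut a word of $V_K$ of length $n$ at a time $k$ where $S_k$ is minimal. Then $S_k\le0$ and $S_n-S_k=h_n$, so

$$1\le e^{rS_k}\,e^{q(S_n-S_k-\alpha n)+|q|K}.$$

Summing over the two pieces gives

$$\sum_{w\in V_K,\,|w|=n}e^{g(w)}\le e^{|q|K-q\alpha n}\sum_{k=0}^nZ_k(r)Z_{n-k}(q).$$

Hence $\operatorname{gr}_g(V_K)\le\max\{P(r),P(q)\}-q\alpha$. Take infima over $r$ and $q$. ∎

## 4. The lower bound

### The polygon

Fix a length $\ell$. For each value $k$ taken by $S_\ell$ put

$$B_k=\{w\in I^\ell:S_\ell(w)=k\},\qquad z_k=\sum_{w\in B_k}e^{\underline g(w)},\qquad x_k=\frac1\ell(k,\log z_k)\in\mathbb R^2.$$

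Let $Q$ be the convex hull of the points $x_k$. We think of $(v,b)\in Q$ as motion at speed $v$ that gains weight at rate $b$. Put

$$\tilde P(q)=\max_{(v,b)\in Q}(b+qv).$$

There are at most $N_\ell=(a_+-a_-)\ell+1$ values of $k$, so

$$e^{\ell P(q)}\le Z_\ell(q)\le e^{D_\ell}\sum_kz_ke^{qk}\le e^{D_\ell}N_\ell\,e^{\ell\tilde P(q)}. \tag{5}$$

Thus $\tilde P\ge P-o(1)$ as $\ell\to\infty$, *uniformly in $q$*. Define $\tilde c,\tilde L,\tilde\Lambda$ by (2) with $\tilde P$ in place of $P$. If one of $c$, $L(\alpha)$, $\Lambda(\alpha)$ is positive, then so is its counterpart for all large $\ell$.

We find points of $Q$ with the following observation.

> **(∗)** Let $J$ be $\mathbb R$ or a closed half-line. If $\tilde P(q)-q\alpha\ge t$ on $J$, then some $(v,b)\in Q$ satisfies $b+q(v-\alpha)\ge t$ for all $q\in J$.

Indeed, $\tilde P(q)-q\alpha$ is convex with finitely many linear pieces, so it attains its minimum on $J$ at some $q_1$. If $q_1$ is the endpoint of $J$, take the piece adjacent to $q_1$ inside $J$. Otherwise take the horizontal supporting line, which is a convex combination of the pieces at $q_1$.

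The next lemma turns any sequence of points of $Q$ into a measure.

**Lemma 3.** *Let $(v_i,b_i)\in Q$ for $i\ge1$, and suppose that the sums $b_1+\dots+b_m$ are bounded below. Then the set of sequences with*

$$S_{m\ell}=\ell(v_1+\dots+v_m)+O(1)\qquad(m\to\infty)$$

*is $g$-large.*

*Proof.* Write $(v_i,b_i)=\sum_k\mu_i(k)x_k$ with probability vectors $\mu_i$. We choose $k_1,k_2,\dots$ so that all coordinates of

$$e_m=\sum_{i\le m}(\mu_i-\mathbf 1_{k_i})$$

exceed $-1$. This is possible because $e_{m-1}+\mu_m$ has coordinate sum $1$, so we can take for $k_m$ a coordinate where it is positive. The coordinates of $e_m$ sum to $0$, so the vectors $e_m$ are bounded. Therefore

$$\sum_{i\le m}k_i=\ell\sum_{i\le m}v_i+O(1),\qquad \sum_{i\le m}\log z_{k_i}=\ell\sum_{i\le m}b_i+O(1).$$

By the first relation, the compact set $B_{k_1}\times B_{k_2}\times\cdots$ lies in the required set. Define $\nu$ on it by choosing the blocks $w_i\in B_{k_i}$ independently, with probabilities $e^{\underline g(w_i)}/z_{k_i}$. By superadditivity and the second relation,

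$$\nu[w_1\cdots w_m]\le\frac{e^{\underline g(w_1\cdots w_m)}}{z_{k_1}\cdots z_{k_m}}\le Ce^{\underline g(w_1\cdots w_m)}.$$

For an arbitrary word $w$, let $w'$ be its longest prefix with length divisible by $\ell$. Then $\nu[w]\le\nu[w']$ and $\underline g(w')\le g(w)+\ell\|g\|_\infty$. ∎

### Three choices of path

**Proposition 4.** *Let $g$ be continuous and $0\le\alpha\le a_+$.*

- **(a)** *If $L(\alpha)>0$, then $\{S_n=\alpha n+O(1)\}$ is $g$-large, and hence so is $E_u(\alpha)$.*
- **(b)** *If $c>0$, then $E_u(0)$ is $g$-large.*
- **(c)** *If $c>0$, $\Lambda(\alpha)>0$ and $0<\alpha<a_+$, then $\bigcap_{0\le\beta\le\alpha}E(\beta)$ is $g$-large.*
- **(d)** *If $\Lambda(\alpha)>0$, then $E(\alpha)$ is $g$-large.*

*Proof.* In (a)–(c), fix $\ell$ so large that the hypotheses hold for $\tilde c,\tilde L,\tilde\Lambda$.

**(a)** Apply (∗) with $J=\mathbb R$. It gives a point $(\alpha,b)\in Q$ with $b\ge\tilde L(\alpha)>0$. Apply Lemma 3 to the constant sequence. By (1), $S_n=\alpha n+O(1)$ implies $h_n=\alpha n+O(1)$.

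**(b)** Apply (∗) with $J=(-\infty,0]$ and with $0$ in place of $\alpha$. It gives $(v,b)\in Q$ with $v\le0$ and $b\ge\tilde c>0$. Apply Lemma 3 to the constant sequence. By (1), $S_n=vn+O(1)$ implies that $h_n$ is bounded.

**(c)** *Two points.* Keep the point $(v,b)$ from (b). For $q\ge\tilde c/\alpha$ we have $\tilde c-q\alpha\le0<\tilde\Lambda(\alpha)$. The definition of $\tilde\Lambda$ then forces $\tilde P(q)-q\alpha\ge\tilde\Lambda(\alpha)$. So (∗), with $J=[\tilde c/\alpha,\infty)$, gives $(v',b')\in Q$ with

$$v'\ge\alpha,\qquad b'+\frac{\tilde c}{\alpha}(v'-\alpha)>0.$$

Since $b\ge\tilde c$, we obtain

$$b>0,\qquad (v'-\alpha)b+\alpha b'>0. \tag{6}$$

The polygon contains points of speeds $a_-<0$ and $a_+>\alpha$. Moving our two points slightly towards these preserves (6) and makes $v<0$ and $v'>\alpha$. By (6), every $\theta<1$ slightly larger than $\alpha/v'$ satisfies

$$\theta v'>\alpha,\qquad(1-\theta)b+\theta b'>0. \tag{7}$$

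Fix such a $\theta$.

*The schedule.* Put $m_j=\lfloor(1-\theta)\,j!\rfloor$. Let $(v_i,b_i)=(v',b')$ if $m_j<i\le j!$ for some $j$, and let $(v_i,b_i)=(v,b)$ otherwise.

Let $t_m$ be the proportion of indices $i\le m$ of the first kind. Then $t_{m_j}\to0$ and $t_{j!}\to\theta$, and $t_m$ is monotone between consecutive such times. Hence $\limsup t_m=\theta$. By $b>0$ and (7),

$$b_1+\dots+b_m=m\big((1-t_m)b+t_mb'\big)>0$$

for all large $m$. So Lemma 3 applies. Consider any sequence in the $g$-large set it provides.

*Crossing.* Since $t_{m_j}\to0$ and $v<0$, we have $S_{\ell m_j}\to-\infty$. Thus $S_n$ reaches a new minimum infinitely often, and $h_n=0$ at each such time. On the other hand, for $n=\ell\cdot j!$ with $j$ large, (1) and (7) give

$$h_n\ge S_n-S_{\ell m_j}=\theta v'n+O(1)>\alpha n.$$

So for each $\beta\in[0,\alpha]$, the quantity $h_n-\beta n$ is non-positive infinitely often and positive infinitely often. It increases by at most $a_+$ per step, so it lies in $(0,a_+]$ infinitely often. The sequence therefore belongs to $E(\beta)$.

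**(d)** We use Lemma 1. If $\alpha=0$, then $c>0$ and (b) applies. If $\alpha=a_+$ or $c\le0$, then $L(\alpha)=\Lambda(\alpha)>0$ and (a) applies. Otherwise (c) applies. ∎

## 5. Proof of Theorem A

For $g=s\varphi$, Lemma 2 and the root test give

$$\operatorname{crit}(V_K)\le\lambda(\alpha),\qquad\operatorname{crit}(Y_K)\le u(\alpha). \tag{8}$$

Each lower bound below is Proposition 4 for $g=s\varphi$ followed by mass distribution, where $s>0$ is any number less than the claimed bound. If that bound is $0$, there is nothing to prove.

**Part 1.** A sequence in $E(\alpha)$ has infinitely many prefixes in $V_K$ for some integer $K$. By (d), covering and (8),

$$\lambda(\alpha)\le\dim E(\alpha)\le\delta(\alpha)\le\lambda(\alpha).$$

**Part 2.** Since $U_K\subset V_K$, (b) and covering give

$$\lambda(0)\le\dim E_u(0)\le\delta_u(0)\le\delta(0)=\lambda(0).$$

Now let $\alpha>0$. If $w\in U_K$ and $S_k$ is minimal along $w$, then $h_k=0$, so $k\le K/\alpha$. By (1), $0\le h_n-S_n\le|a_-|K/\alpha$. Hence $U_K\subset Y_{K'}$ for some $K'$. By (a), covering and (8),

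$$u(\alpha)\le\dim E_u(\alpha)\le\delta_u(\alpha)\le u(\alpha).$$

Outside $E(0)$ the height vanishes only finitely often, so $h_n-S_n$ is eventually constant. Every sequence in $E(\alpha)\setminus E(0)$ therefore has infinitely many prefixes in some $Y_K$. So this set has dimension at most $u(\alpha)$. It contains $E_u(\alpha)$, which gives equality.

**Part 3.** The upper bound follows from part 1, and the lower bound from (c). The two remaining assertions follow from (4).

**Part 4.** The upper bounds are Lemma 2. Let $t<\Lambda(\alpha)$. Replacing $g$ by $g-t$ lowers $\Lambda$ by $t$, so (d) shows that $E(\alpha)$ is $(g-t)$-large, with some measure $\nu$. For some $K$, the sequences with infinitely many prefixes in $V_K$ have positive $\nu$-measure. By the Borel–Cantelli lemma,

$$\infty=\sum_{w\in V_K}\nu[w]\le C\sum_{w\in V_K}e^{g(w)-t|w|}.$$

Hence $\operatorname{gr}_g(V_K)\ge t$, and so $\mathcal P^{\mathbb N}_\alpha(g)\ge\Lambda(\alpha)$. The same argument with (a) and $Y_K$ gives $\mathcal P^{\mathbb Z}_\alpha(g)\ge L(\alpha)$. ∎

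## 6. The strict-gain set and the phase transitions

Only this section uses smoothness of pressure. We need the following classical facts [PP, Chapter 4]. On a full shift, pressure is convex and real analytic on every finite-dimensional affine family of Hölder potentials. Its second derivative in a direction is positive unless that direction is cohomologous to a constant. The function $\psi$ is not cohomologous to a constant, since it takes different values at two fixed points.

### The contact formula

Let $g$ be Hölder. Then $P''>0$, and by (3), $P'$ maps $\mathbb R$ onto $(a_-,a_+)$. The function

$$\frac{P(q)-P(0)}q=\int_0^1P'(tq)\,dt$$

is analytic, has positive derivative, and tends to $a_\pm$ as $q\to\pm\infty$. Let $q^*$ be its unique zero and put $a^*=P'(q^*)$. By Rolle's theorem, $q^*$, $a^*$ and the minimiser of $P$ all have the same sign. We claim that for $0\le\alpha\le a_+$,

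$$\Lambda(\alpha)=\begin{cases}P(0)-q^*\alpha,&\alpha<a^*,\\ L(\alpha),&\alpha\ge a^*.\end{cases} \tag{9}$$

If $q^*\le0$, then $a^*\le0$ and $c=\min P$, so $\Lambda=L$. If $q^*>0$, then $c=P(0)$. The function $\max\{c,P\}$ is then non-increasing up to $q^*$ and equals $P$ from there on. So $\Lambda(\alpha)=\inf_{q\ge q^*}(P(q)-q\alpha)$, which gives (9) by convexity.

For $g=s\varphi$, the functions $q^*(s)$ and $a^*(s)$ are analytic by the implicit function theorem. Following [JK], put

$$\mathcal A=\{\alpha\in(0,a_+):\delta(\alpha)>\delta_u(\alpha)\},\qquad H(s)=p(s,0)-q^*(s)a^*(s),\qquad\alpha_{\max}=\partial_qp(\delta_0,0).$$

**Theorem B** ([JK, Theorem 6.6 and Corollaries 6.4, 6.7, 6.11]).

1. *$\delta_u$ is analytic on $(0,a_+)$. The function $\delta$ is continuous on $[0,a_+)$ and $C^1$ on $(0,a_+)$.*
2. *$\mathcal A=\{\alpha\in(0,a_+):\alpha<a^*(\delta_u(\alpha))\}$. It is a finite union of open intervals, bounded away from $a_+$. On $\mathcal A$ we have $\delta<\delta(0)$. The function $\delta$ is analytic on $(0,a_+)\setminus\partial\mathcal A$.*
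3. *Let $\alpha_0\in\partial\mathcal A\cap(0,a_+)$ and $s_0=\delta(\alpha_0)$. Then $\alpha_0=a^*(s_0)$, $q^*(s_0)>0$, and $H$ has a zero of finite order $m$ at $s_0$. If $\mathcal A$ adjoins $\alpha_0$ on one side only, then $m$ is odd and $\delta$ is $C^{2m-1}$ but not $C^{2m}$ at $\alpha_0$. Otherwise $m$ is even and $\delta$ is analytic at $\alpha_0$.*
4. *The following are equivalent: $\delta_u$ is discontinuous at $0$; $\alpha_{\max}<0$; $(0,\varepsilon)\subset\mathcal A$ for some $\varepsilon>0$.*

The quadratic factor in the proof appears in [JK] near a transition point. Using it globally, in (11), handles all four parts together.

*Proof.* For $\alpha\in(a_-,a_+)$ let $q(s,\alpha)$ be the solution of $\partial_qp(s,q)=\alpha$. It is analytic and attains the infimum defining $L(s,\alpha)$. So $L$ is analytic, with

$$\partial_sL<0,\qquad\partial_\alpha L=-q(s,\alpha),\qquad\partial_\alpha^2L=-1/\partial_q^2p<0.$$

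Hence $u$ is analytic on $(a_-,a_+)$, and $u'(\alpha)=0$ exactly when $q(u(\alpha),\alpha)=0$.

Since $q(s,a^*(s))=q^*(s)$, we have $L(s,a^*(s))=H(s)$. The tangent line of $L(s,\cdot)$ at $a^*(s)$ is therefore $T(s,\alpha)=p(s,0)-q^*(s)\alpha$. Taylor's formula with integral remainder gives

$$T(s,\alpha)=L(s,\alpha)+(a^*(s)-\alpha)^2R(s,\alpha), \tag{10}$$

with $R$ analytic and positive on $\mathbb R\times(a_-,a_+)$. Writing $x_+=\max\{x,0\}$, formula (9) becomes

$$\Lambda(s,\alpha)=L(s,\alpha)+(a^*(s)-\alpha)_+^2\,R(s,\alpha)\qquad(0\le\alpha<a_+). \tag{11}$$

Put $f(\alpha)=a^*(u(\alpha))-\alpha$, which is analytic on $(a_-,a_+)$. Evaluating (11) at $s=u(\alpha)$ and using $\delta=\lambda$ shows that

$$\delta(\alpha)>u(\alpha)\iff f(\alpha)>0\qquad(0\le\alpha<a_+). \tag{12}$$

**Part 1.** We have $\delta_u=u$ on $(0,a_+)$. The right side of (11) is $C^1$, with negative $s$-derivative for $\alpha\ge0$. The implicit function theorem gives the assertions on $\delta$.

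**Part 2.** The description of $\mathcal A$ is (12). Since $a^*(u(\alpha))\le\max_{[0,\delta_0]}a^*<a_+$, the function $f$ is negative near $a_+$. Being analytic on $(a_-,a_+)$, it has finitely many zeros in $[0,a_+)$. This gives the structure of $\mathcal A$.

Let $\alpha\in\mathcal A$ and $s=\delta(\alpha)$. Then $L(s,\alpha)<0=\Lambda(s,\alpha)$, so $a^*(s)>\alpha>0$ by (11). Thus $\Lambda=T$ near $(s,\alpha)$, and $\delta$ is analytic at $\alpha$. Moreover $\Lambda(s,0)=p(s,0)=q^*(s)\alpha>0$, so $s<\delta(0)$. On $(0,a_+)\setminus\overline{\mathcal A}$ we have $\delta=u$, which is analytic.

**Part 3.** Here $s_0=u(\alpha_0)$ and $f(\alpha_0)=0$. So $a^*(s_0)=\alpha_0>0$ and $q^*(s_0)>0$. In particular $u'(\alpha_0)\ne0$. Let $m$ be the order of the zero of $f$ at $\alpha_0$. As $\alpha\to\alpha_0$,

$$H(u(\alpha))=L\big(u(\alpha),\alpha+f(\alpha)\big)-L\big(u(\alpha),\alpha\big)=\big(-q^*(s_0)+o(1)\big)f(\alpha).$$

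So $H$ has a zero of order $m$ at $s_0$.

By (10), $T=0$ and $\partial_sT=\partial_sL<0$ at $(s_0,\alpha_0)$. Hence $T=0$ defines an analytic curve $s=\tau(\alpha)$ through this point. Near $\alpha_0$ we have $\delta=\tau$ where $f>0$, and $\delta=u$ where $f\le0$. By (10) again,

$$T(u(\alpha),\alpha)-T(\tau(\alpha),\alpha)=f(\alpha)^2R(u(\alpha),\alpha).$$

By the mean value theorem, $\tau-u$ vanishes to order exactly $2m$ at $\alpha_0$.

If $m$ is odd, then $f$ changes sign. So $\delta$ switches between $u$ and $\tau$, and is $C^{2m-1}$ but not $C^{2m}$. If $m$ is even, then $f>0$ on both sides, because $\alpha_0\in\partial\mathcal A$. So $\delta=\tau$ near $\alpha_0$.

**Part 4.** We have $\delta_u(0)=\delta(0)$ and $\delta_u(0+)=u(0)$. By (12), $\delta_u$ jumps at $0$ exactly when $f(0)>0$.

Put $s_1=u(0)$ and let $q_1=q(s_1,0)$ be the minimiser of $p(s_1,\cdot)$. Then $p(s_1,q_1)=0$, and $f(0)=a^*(s_1)$ has the sign of $q_1$.

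If $\alpha_{\max}\ne0$, then $L(\delta_0,0)<p(\delta_0,0)=0$, so $s_1<\delta_0$. Convexity of $p$ at $(\delta_0,0)$ gives

$$0=p(s_1,q_1)\ge\partial_sp(\delta_0,0)(s_1-\delta_0)+\alpha_{\max}q_1>\alpha_{\max}q_1.$$

So $f(0)$ and $\alpha_{\max}$ have opposite signs.

If $\alpha_{\max}=0$, then $s_1=\delta_0$, $q_1=0$ and $u'(0)=0$. So $f(0)=0$ and $f'(0)=-1$.

Thus $\alpha_{\max}<0$ gives $f>0$ on some interval $[0,\varepsilon)$, while $\alpha_{\max}\ge0$ gives $f(0)\le0$ and $f<0$ on some interval $(0,\varepsilon)$. This proves the equivalences. ∎

The two spectra do differ in examples. Take, as in [JK], three linear branches of slope $3$ with steps $-1,-1,1$. Then $p(s,q)=\log(2e^{-q}+e^q)-s\log3$, so $q^*=\log2$, $a^*=1/3$ and $\mathcal A=(0,1/3)$.
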